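\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\mathrm d}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cV}{\mathcal V}

\title[A martingale proof of the mesoscopic CLT]{A martingale proof of the mesoscopic central limit theorem for deformed Wigner matrices and sample covariance matrices}
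\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a self-contained proof of the central limit theorem of Li, Schnelli and Xu for linear eigenvalue statistics of deformed Wigner matrices. It covers the global scale and all mesoscopic scales, in the bulk and at the edges. We build the matrix one row and column at a time, and move the spectral parameter by an explicit amount at each step. The log-determinant then becomes an approximate martingale, whose variance and drift are Riemann sums. No cumulant expansion is used and no local law is quoted: the one resolvent estimate we need comes from the same recursion. The argument also applies to sample covariance matrices.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Linear eigenvalue statistics of Wigner matrices}
Let $\lambda_1,\dots,\lambda_N$ be the eigenvalues of a Wigner matrix. The sum $\sum_i g((\lambda_i-E_0)/\eta_0)$ has Gaussian fluctuations of order one once the scale $\eta_0$ is well above the eigenvalue spacing at $E_0$. For $\eta_0$ of order one, Bai and Yao \cite{BY} proved this by revealing the rows one by one and applying a martingale central limit theorem (CLT). The mesoscopic problem, $\eta_0\to0$, goes back to Boutet de Monvel and Khorunzhy \cite{BK}. In the bulk, Lodhia and Simm \cite{LoS} reached $\eta_0\gg N^{-1/3}$. He and Knowles \cite{HK} obtained the full range $\eta_0\gg N^{-1}$, and Landon and Sosoe \cite{LaS} gave another proof through the characteristic function.

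\subsection{Deformed Wigner matrices}
For a Wigner matrix plus a deterministic diagonal matrix, the global CLT is due to Ji and Lee \cite{JL} and to Dallaporta and F\'evrier \cite{DF}. Li, Schnelli and Xu \cite{LSX} proved the CLT on all scales, up to and including the edges. They perform a fourth order cumulant expansion, whose terms are controlled by the entrywise, averaged and anisotropic local laws \cite{LS,KY}. The later extensions by Riabov \cite{R1,R2} and by Erd\H{o}s and Lee \cite{EL} also combine cumulant expansions with local laws, now for products of resolvents.

In this paper we reprove the theorem of \cite{LSX} without these tools. Let $X_k$ be the upper left $k\times k$ corner of the matrix. Adding the $k$-th row and column changes $\log\det(X_{k-1}-z)$ by the logarithm of a Schur complement. To first order, this is a constant, plus a centered quadratic form in the new column, minus $\gamma_kN^{-1}\Tr(X_{k-1}-z)^{-1}$ for an explicit number $\gamma_k$. The last term depends on the past and spoils the martingale property. Moving $z$ to $z-\gamma_k/N$ at the same time cancels it.

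Along the resulting path $z_0,z_1,\dots,z_N=z$, the log-determinant is therefore essentially a sum of centered quadratic forms. Their conditional covariances involve two resolvents of the \emph{same} matrix, so the resolvent identity evaluates them. The variance and the bias come out of a single sum.

\subsection{Related methods}
The use of rows as a filtration is classical; see \cite{BY,BS}, where the spectral parameter stays fixed. Moving it along characteristics is an idea of Pastur \cite{P}. Closest to our argument are the works of Huang and Landon \cite{HL} and of Adhikari and Huang \cite{AH}, who obtain both rigidity and the mesoscopic CLT for Dyson Brownian motion from a martingale along characteristics. Characteristics for non-Gaussian entries were developed by von Soosten and Warzel \cite{SW}, who prove the weak local law in the bulk, and by Henheik and Knowles \cite{HeK} for Erd\H{o}s--R\'enyi graphs. In those works all entries evolve in continuous time, whereas our time is the size of the corner. A shift of the spectral parameter after each rank-one update also drives the barrier method of \cite{BSS}, and the global Gaussian field formed by the corners was identified in \cite{Bor}. We are not aware of an earlier proof of a local law or of a mesoscopic CLT by characteristics along the corners.

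\subsection{Structure of this paper}
We state the results in Section~\ref{s:main}. Section~\ref{s:red} reduces the main theorem to Proposition~\ref{p:mart}, and Section~\ref{s:fc} treats the free convolution. The core of the paper is Section~\ref{s:core}, which proves Proposition~\ref{p:mart}. The bulk and edge limits are computed in Section~\ref{s:lim}. Section~\ref{s:cov}, on sample covariance matrices, is not needed for the rest.

\subsection{Notation and tools}
We write $\C^+$ for the upper half-plane, and use the principal branches of $\log$ and $\sqrt{\,\cdot\,}$. The constants $c,C$, and those implicit in $\lesssim$ and $\sim$, do not depend on $N$, which is always large. The norm in $L^p(\mathbb P)$ is $\|\cdot\|_p$. For deterministic $\varphi>0$, we write $Z\prec\varphi$ or $Z=O_\prec(\varphi)$ if $\|Z\|_p\le C_{p,\epsilon}N^\epsilon\varphi$ for all $p\ge2$ and $\epsilon>0$, uniformly in all parameters. By the inequalities of H\"older and Minkowski, such bounds can be multiplied, summed and integrated.

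Our probabilistic inputs are three classical inequalities.

(a) \cite[Lemma B.26]{BS} Let $\sqrt Nh$ be a vector with independent centered entries of variance one and bounded moments of each order. For a deterministic matrix $Q$ and $p\ge2$,
\begin{equation}\label{quad}
\|h^*Qh-N^{-1}\Tr Q\|_p\le C_pN^{-1}(\Tr QQ^*)^{1/2}.
\end{equation}

(b) (See \cite{Pin}.) If $U,Y$ are complex random variables with $\E[Y\,|\,U]=0$, and $p\ge2$, then
\begin{equation}\label{smooth}
\|U+Y\|_p^2\le\|U\|_p^2+(p-1)\|Y\|_p^2.
\end{equation}
Indeed, $t\mapsto(\epsilon+\E|U+tY|^p)^{2/p}$ has derivative zero at $0$, and its second derivative is at most $2(p-1)\|Y\|_p^2$ by H\"older's inequality.

(c) \cite{HB} Let $D_k$ be real martingale differences for a filtration $(\cF_k)$. Put $\E_k=\E[\,\cdot\,|\cF_k]$ and $s^2=\sum_k\E D_k^2$. The Kolmogorov distance between $s^{-1}\sum_kD_k$ and a standard Gaussian is at most
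\begin{equation}\label{HB}
Cs^{-4/5}\Big(\sum_k\E D_k^4+\E\Big|\sum_k\E_{k-1}D_k^2-s^2\Big|^2\Big)^{1/5}.
\end{equation}

\section{Model and main results}\label{s:main}

\subsection{Model and assumptions}
Let $X=H+A$, where $H$ is an $N\times N$ real symmetric ($\beta=1$) or complex Hermitian ($\beta=2$) matrix, and $A=\operatorname{diag}(a_i)$ is real and deterministic.

\begin{assumption}\label{a1}
The entries $H_{ij}$, $i\le j$, are independent and centered, and $\E|\sqrt NH_{ij}|^p\le C_p$ for every $p$. On the diagonal, $\E(\sqrt NH_{ii})^2=W_2$. Off the diagonal, $\E|\sqrt NH_{ij}|^2=1$ and $\E|\sqrt NH_{ij}|^4=W_4$, and $\E H_{ij}^2=0$ if $\beta=2$.
\end{assumption}

\begin{assumption}\label{a2}
The measures $\mu_A=N^{-1}\sum_i\delta_{a_i}$ converge weakly to some $\mu_\alpha$. There is a compact interval $\cI$ that contains all $a_i$ for large $N$, such that $\int(a-x)^{-2}\dd\mu_\alpha(a)>1$ for all $x\in\cI$.
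\end{assumption}

These conditions follow from Assumptions 2.1--2.3 of \cite{LSX}. There the last inequality is assumed on the convex hull of $\supp\mu_\alpha$, and by Fatou's lemma it persists on a slightly larger interval. That interval eventually contains every $a_i$, because \cite{LSX} assumes that the Stieltjes transform of $\mu_A$ converges uniformly on real compact sets disjoint from $\supp\mu_\alpha$.

For $0\le k\le N$ define
\begin{equation}\label{F}
\gamma_i(\omega)=\frac1{a_i-\omega},\qquad F_k(\omega)=\omega-\frac1N\sum_{i\le k}\gamma_i(\omega),\qquad F=F_N.
\end{equation}
We recall from \cite{P,Bi} that, for $z\in\C^+$, the equation $F_k(\omega)=z$ has exactly one solution $\omega_k(z)\in\C^+$, which is analytic in $z$. We put $\omega_k(\bar z)=\overline{\omega_k(z)}$ and $\omega(z)=\omega_N(z)$. Then $m(z)=\omega(z)-z$ is the Stieltjes transform $\int(x-z)^{-1}\dd\mu_{fc}(x)$ of the free convolution $\mu_{fc}$ of $\mu_A$ with the semicircle law.

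The following facts are known (see \cite{LSSY}); Section~\ref{s:fc} contains a proof.

\begin{lemma}\label{l:fc}
The support of $\mu_{fc}$ is an interval $[L_-,L_+]$. Let $z=x+\ii y\in\C^+$ range over a bounded set, and let $\kappa=\min_\pm|x-L_\pm|$.
\begin{enumerate}
\item We have $|a_i-\omega(z)|\sim1$ for all $i$.
\item For $|z-L_+|\le c$ we have $\omega(z)=\Psi(\sqrt{z-L_+})$. Here $\Psi$ is analytic and uniformly bounded on a fixed disc around $0$, it is real on the real axis, and $0<\Psi'(0)\sim1$. The mirror statement holds at $L_-$.
\item We have $\Im\omega(z)\gtrsim\sqrt{\kappa+y}$ if $x\in[L_-,L_+]$, and $\Im\omega(z)\gtrsim y/\sqrt{\kappa+y}$ otherwise.
\end{enumerate}
\end{lemma}

\subsection{Main results}
Fix a real function $g\in C_c^2(\R)$. Let $E_0=O(1)$ and $0<\eta_0\le1$, both possibly depending on $N$, and set
\[
f(x)=g\Big(\frac{x-E_0}{\eta_0}\Big),\qquad\kappa_0=\operatorname{dist}(\supp f,\{L_-,L_+\}).
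\]
We assume that, for some constants $c_0$ and $\tau$,
\begin{equation}\label{scale}
\eta_0\sqrt{\kappa_0+\eta_0}\ge N^{-1+c_0},\qquad0<\tau<c_0/4.
\end{equation}
Let $\tilde f(x+\ii y)=(f(x)+\ii yf'(x))\chi(y)$, where $\chi\in C_c^\infty(\R)$ equals $1$ on $[-1,1]$. Let $y_*=N^{-\tau}\eta_0$ and $\Omega_0=\{|\Im z|\ge y_*\}$. With $K_4=W_4-1-2/\beta$, define
\begin{gather}
I(z,z')=\frac1N\sum_i\gamma_i(\omega(z))\gamma_i(\omega(z')),\qquad
\cC=\Big(W_2-\frac2\beta\Big)I+\frac{K_4}2I^2-\frac2\beta\log(1-I),\notag\\
\cB(z)=-\tfrac12\cC(z,z)-\tfrac12\log(1-I(z,z)).\label{B}
\end{gather}
(We will see that $|I|<1$.) The variance and the bias are
\begin{align*}
V(f)&=\frac1{\pi^2}\int_{\Omega_0}\int_{\Omega_0}\bar\partial\tilde f(z)\,\bar\partial\tilde f(z')\,\partial_z\partial_{z'}\cC(z,z')\,\dd^2z\,\dd^2z',\\
\mathfrak b(f)&=-\frac1\pi\int_{\Omega_0}\bar\partial\tilde f(z)\,\cB'(z)\,\dd^2z.
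\end{align*}
They are exactly those of \cite{LSX}, whose kernels are $K=\partial_z\partial_{z'}\cC$ and $b=-2\cB'$.

\begin{theorem}\label{t:main}
Suppose that Assumptions \ref{a1} and \ref{a2} and condition \eqref{scale} hold, and that $V(f)\ge c$. Then
\[
\frac{\Tr f(X)-\E\Tr f(X)}{\sqrt{V(f)}}
\]
converges in distribution to a standard Gaussian, with Kolmogorov distance $O(N^{-\tau/11})$. Moreover,
\[
\E\Tr f(X)-N\int f\,\dd\mu_{fc}=\mathfrak b(f)+O(N^{-\tau/5}).
\]
\end{theorem}

On mesoscopic scales the limits are universal. With $\hat g$ the unitary Fourier transform, put
\begin{equation}\label{V}
\cV(g)=\frac1{2\pi^2}\iint\Big(\frac{g(s)-g(s')}{s-s'}\Big)^2\dd s\,\dd s'=\frac1\pi\int|u||\hat g(u)|^2\dd u=-\frac1{\pi^2}\iint g'(s)g'(s')\log|s-s'|\,\dd s\,\dd s'.
\end{equation}

\begin{theorem}[Bulk]\label{t:bulk}
Under Assumptions \ref{a1} and \ref{a2}, let $E_0\in[L_-+c,L_+-c]$ and $N^{-1+c}\le\eta_0\to0$. Then $\Tr f(X)-N\int f\,\dd\mu_{fc}$ converges in distribution to a centered Gaussian of variance $\cV(g)/\beta$.
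\end{theorem}

Every fixed $E_0$ in the interior of the limiting spectrum is allowed, since $\mu_{fc}$ converges weakly to the free convolution of $\mu_\alpha$ with the semicircle law.

\begin{theorem}[Edge]\label{t:edge}
Under Assumptions \ref{a1} and \ref{a2}, let $E_0=L_\pm$ and $N^{-2/3+c}\le\eta_0\to0$. Then $\Tr f(X)-N\int f\,\dd\mu_{fc}$ converges in distribution to a Gaussian of mean $(\frac2\beta-1)\frac{g(0)}4$ and variance $\cV(g_\pm)/(2\beta)$, where $g_\pm(t)=g(\mp t^2)$.
\end{theorem}

These three statements contain Theorems 2.8, 2.10 and 2.11 of \cite{LSX}, respectively.

\section{Proof of Theorem \ref{t:main}}\label{s:red}

Let $X_k$ be the upper left $k\times k$ corner of $X$, and let $\cF_k$ be the $\sigma$-algebra it generates. For $z\notin\R$ put $G(z)=(X-z)^{-1}$ and
\[
\cL(z)=\Tr\log(X-z)-N\int\log(x-z)\,\dd\mu_{fc}(x),
\]
so that $\cL'=-(\Tr G-Nm)$. For fixed $0<\delta<1$ and a large constant $C$, let
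\[
\cD=\{z:\ |z|\le C,\ N\Im z\,\Im\omega(z)\ge N^\delta\}.
\]
The following result is proved in Section~\ref{s:core}.

\begin{proposition}\label{p:mart}
There are martingale differences $d_k(z)$, $1\le k\le N$, continuous in $z$ and with $d_k(\bar z)=\overline{d_k(z)}$, such that, uniformly in $z,z'\in\cD$,
\begin{gather}
\Tr G(z)-Nm(z)\prec|\Im z|^{-1},\label{ll}\\
\cL(z)=\sum_kd_k(z)+\cB(z)+O_\prec(N^{-\delta/2}),\label{rep}\\
\sum_k\E_{k-1}[d_k(z)d_k(z')]=\cC(z,z')+O_\prec(N^{-\delta/2}),\qquad\sum_k\E|d_k(z)|^4\prec N^{-\delta}.\label{qv}
\end{gather}
\end{proposition}

We apply it with $\delta=\tau/2$. Define the linear functional
\[
\ell(\Phi)=\frac1{2\pi\ii}\int\Big[(f'+\ii y_*f'')(x)\,\Phi(x+\ii y_*)-(f'-\ii y_*f'')(x)\,\Phi(x-\ii y_*)\Big]\dd x.
\]
It is a complex measure of total variation $O(1)$, and $\ell(1)=0$. If $\Phi$ is analytic off the real axis, Green's formula and an integration by parts give $\pi^{-1}\int_{\Omega_0}\bar\partial\tilde f\,\Phi'\,\dd^2z=-\ell(\Phi)$. In particular,
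\begin{equation}\label{Vl}
V(f)=(\ell\otimes\ell)(\cC),\qquad\mathfrak b(f)=\ell(\cB).
\end{equation}

\emph{Step 1: location of the support.} We may assume that
\begin{equation}\label{near}
\supp f\cap[L_-,L_+]\ne\emptyset\qquad\text{or}\qquad\kappa_0\le N^\tau\eta_0.
\end{equation}
Suppose not, and take a disc of radius $\kappa_0/2$ centered in $\supp f$. On this disc $\omega$ is analytic, and
\[
\frac1N\sum_i|\gamma_i|^2=\frac{\Im m}{\Im\omega}=\frac s{1+s},\qquad\text{where }s=\int\frac{\dd\mu_{fc}(x)}{|x-z|^2}\le\frac4{\kappa_0^2}.
\]
Thus $|I|\le1-c\kappa_0^2$, so $\cC$ is analytic and $O(\log N)$ on the bidisc. By Cauchy's estimate, $\cC$ varies by $O(\eta_0\kappa_0^{-1}\log N)$ on the support of $\ell\otimes\ell$. Since $\ell(1)=0$, we get $V(f)=O(N^{-\tau}\log N)$, contrary to $V(f)\ge c$.

Under \eqref{near}, each $x\in\supp f$ has $\kappa\ge\kappa_0$, and either $x\in[L_-,L_+]$ or $\kappa\lesssim N^\tau\eta_0$. In both cases Lemma~\ref{l:fc}(3) gives $\Im\omega(x+\ii y_*)\gtrsim N^{-2\tau}\sqrt{\kappa_0+\eta_0}$. By \eqref{scale}, $Ny_*\Im\omega(x+\ii y_*)\gtrsim N^{c_0-3\tau}$. Hence $\ell$ is supported in $\cD$.

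\emph{Step 2: removal of the small scales.} As in \cite{LaS,LSX}, we split the Helffer--Sj\"ostrand formula $f(\lambda)=\pi^{-1}\int_\C\bar\partial\tilde f(z)(\lambda-z)^{-1}\dd^2z$ at height $y_*$. This gives
\begin{equation}\label{HS}
\Tr f(X)-N\int f\,\dd\mu_{fc}=\ell(\cL)-\frac1\pi\int\!\!\int_0^{y_*}f''(x)\,t\Im(\Tr G-Nm)(x+\ii t)\,\dd t\,\dd x.
\end{equation}
We claim that $t\Im(\Tr G-Nm)(x+\ii t)\prec N^\delta$ for $x\in\supp f$ and $0<t\le y_*$. If $x+\ii t\in\cD$, this follows from \eqref{ll}. Otherwise there is $t'\in(t,y_*]$ with $Nt'\Im\omega(x+\ii t')=N^\delta$. The functions $t\Im\Tr G(x+\ii t)$ and $Nt\Im m(x+\ii t)$ are positive and increasing in $t$. At $t'$ both are $O_\prec(N^\delta)$, by \eqref{ll} and $\Im m\le\Im\omega$. This proves the claim. Since $y_*\int|f''|\lesssim N^{-\tau}$, the last term in \eqref{HS} is $O_\prec(N^{-\tau/2})$.

\emph{Step 3: the martingale CLT.} The variables $D_k=\ell(d_k)$ are real martingale differences. Integrating \eqref{rep} and \eqref{qv} against $\ell$, we obtain
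\begin{equation}\label{final}
\begin{gathered}
\Tr f(X)-N\int f\,\dd\mu_{fc}=\sum_kD_k+\mathfrak b(f)+O_\prec(N^{-\tau/4}),\\
\sum_k\E_{k-1}D_k^2=V(f)+O_\prec(N^{-\tau/4}),\qquad\sum_k\E D_k^4\prec N^{-\tau/2}.
\end{gathered}
\end{equation}
Taking expectations in the first line gives the bias. The second line shows that \eqref{HB} is $O_\prec(N^{-\tau/10})$. By Markov's inequality, the error term in the first line changes the Kolmogorov distance by $O_\prec(N^{-\tau/4})$. The theorem follows. \qed

\section{Properties of the free convolution}\label{s:fc}

\begin{proof}[Proof of Lemma \ref{l:fc}]
Let $P(\omega)=\int|a-\omega|^{-2}\dd\mu_A(a)$. Since $\Im F(\omega)=(1-P(\omega))\Im\omega$, we have $P(\omega(z))<1$.

There is $r>0$ such that, for large $N$, $P>1$ at all complex points within distance $r$ of $\cI$. Otherwise, along a subsequence, points with $P\le1$ would converge to some $x\in\cI$. Weak convergence would then give $\int\min(|a-x|^{-2},K)\,\dd\mu_\alpha(a)\le1$ for every $K$, contradicting Assumption~\ref{a2}. Hence $|a_i-\omega(z)|>r$ and $|\omega(z)-z|\le1/r$, which proves (1).

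On $\R\setminus\cI$ we have $F'=1-P$, and $P$ decreases to $0$ as we move away from $\cI$. Also $|P'|\sim1$ on bounded real sets at distance at least $r/2$ from $\cI$. So $P=1$ at exactly two real points $\omega_-<\omega_+$, one on each side of $\cI$. Put $L_\pm=F(\omega_\pm)$. Then $F$ maps $(\omega_+,\infty)$ and $(-\infty,\omega_-)$ onto $(L_+,\infty)$ and $(-\infty,L_-)$, with $F'>0$. The local inverses of $F$ preserve the upper half-plane, so they agree with $\omega(z)$ by uniqueness. Thus $\omega(z)$ extends analytically, with real values, across these two half-lines, and $\supp\mu_{fc}\subset[L_-,L_+]$. We have $L_-<L_+$, as otherwise $\omega(z)-z$ would be a bounded nonconstant entire function.

The function $F$ is analytic and bounded on a fixed disc around $\omega_+$, with $F'(\omega_+)=0$ and $0<F''(\omega_+)\sim1$. Therefore $F-L_+$ is the square of a function that is univalent on a smaller fixed disc and increasing on the real axis. Let $\Psi$ be its inverse. For $z\in\C^+$ near $L_+$, the point $\Psi(\sqrt{z-L_+})\in\C^+$ solves $F(\omega)=z$, so it equals $\omega(z)$. The left edge is the same. This proves (2).

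Near $L_+$, (2) gives $\Im\omega\sim\Im\sqrt{z-L_+}$, which implies (3); likewise near $L_-$. Elsewhere $\kappa+y\sim1$. Since $v:=\Im\omega\ge y$, it suffices to show that $v\gtrsim\kappa$ when $x\in[L_-,L_+]$, and we may assume $v\le r/2$. Then $\Re\omega$ is at distance at least $r/2$ from $\cI$, and $P(\Re\omega)\le1+Cv$. So $\Re\omega$ lies within $Cv$ of a real point $s\notin(\omega_-,\omega_+)$ on the same side of $\cI$. As $F(s)\notin(L_-,L_+)$, we get $\kappa\le|F(\omega)-F(s)|\lesssim v$. This proves (3). Letting $y\to0$ in (3) shows that the support is all of $[L_-,L_+]$.
\end{proof}

\section{Proof of Proposition \ref{p:mart}}\label{s:core}

Fix $\omega\in\C^+$, and write $\gamma_i=\gamma_i(\omega)$ and $v=\Im\omega$. The \emph{characteristic} starting at $\omega$ is the sequence $z_k=F_k(\omega)$. We put
\[
y_k=\Im z_k,\qquad m_k=\omega-z_k=\frac1N\sum_{i\le k}\gamma_i,\qquad\psi_k^2=\frac v{Ny_k}.
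\]
Call $(n,\omega)$ \emph{admissible} if $|\gamma_i|\sim1$ for $i\le n$ and $Ny_nv\gtrsim N^\delta$. Then $v\lesssim1$, and $(k,\omega)$ is admissible for all $1\le k\le n$, because $y_k$ decreases. By Lemma~\ref{l:fc}(1), $(N,\omega(z))$ is admissible for $z\in\cD\cap\C^+$, and in this case $z_N=z$.

Let $(n,\omega)$ be admissible and $1\le k\le n$. Since $z_k=z_{k-1}-\gamma_k/N$ and $\Im\gamma_k=|\gamma_k|^2v$,
\begin{equation}\label{ratio}
y_{k-1}/y_k=1+|\gamma_k|^2\psi_k^2.
\end{equation}
Moreover,
\begin{equation}\label{psi}
N^{-1/2}\lesssim\psi_k\lesssim N^{-\delta/2}v,\qquad\frac1{Ny_k}=\frac{\psi_k^2}v\lesssim N^{-\delta/2}\psi_k,\qquad\sum_{k\le n}\psi_k^2\lesssim\log N.
\end{equation}
The last bound holds because $\psi_k^2\sim\log(y_{k-1}/y_k)$ by \eqref{ratio}, and this sum telescopes.

\subsection{One step}
We drop the index $k$ where it is clear. Let $h=(H_{ik})_{i<k}$ be the new column, and set
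\begin{gather*}
R=(X_{k-1}-z_k)^{-1},\qquad\theta=N^{-1}\Tr R-m_k,\qquad q=1+N^{-1}\Tr R^2,\\
\xi=h^*Rh-N^{-1}\Tr R-H_{kk},\qquad\zeta=h^*R^2h-N^{-1}\Tr R^2,\qquad\Delta=\xi+\theta.
\end{gather*}
The quantities in the first line are $\cF_{k-1}$-measurable, and $\E_{k-1}\xi=\E_{k-1}\zeta=0$. The identity $R-R^*=2\ii y_kRR^*$ gives
\begin{equation}\label{ward}
|q|\le1+N^{-1}\Tr RR^*=\frac{v+\Im\theta}{y_k}.
\end{equation}

Let $T_k=\Tr(X_k-z_k)^{-1}-Nm_k$, so that $T_0=0$. The Schur complement of $X_{k-1}-z_k$ in $X_k-z_k$ is
\[
S=a_k+H_{kk}-z_k-h^*Rh=\gamma^{-1}-\Delta.
\]
It satisfies $\Im S=-y_k(1+\|Rh\|^2)$. By Schur's formula,
\begin{equation}\label{add}
T_k-N\theta=\frac{1+h^*R^2h}S=\frac{q+\zeta}S,\qquad\Big|\frac{q+\zeta}S\Big|\le\frac1{y_k}.
\end{equation}
On the other hand, $X_{k-1}-z_{k-1}=R^{-1}(1-\gamma R/N)$, and $\|\gamma R/N\|\lesssim N^{-\delta}$. Expanding the inverse,
\begin{equation}\label{shift}
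T_{k-1}-N\theta=\gamma q+O(N^{-2}\Tr|R|^3).
\end{equation}

\subsection{The trace of the resolvent}

\begin{lemma}\label{l:ll}
If $(n,\omega)$ is admissible, then $\|T_n\|_p\le C_py_n^{-1}\log N$ for all $p\ge2$.
\end{lemma}

\begin{proof}
Put $U_k=y_kT_k$, and suppose for the moment that $|U_{k-1}|\le N^{\delta/4}$. By \eqref{shift} and \eqref{ward},
\[
|\theta-T_{k-1}/N|\lesssim\psi_k^2+|\theta|/(Ny_k).
\]
Since $Ny_k\gtrsim N^\delta$, it follows from \eqref{psi} that $|\theta|\le\min(\psi_k,v)$ and $N\theta=T_{k-1}+O(N\psi_k^2)$. Now \eqref{ward} yields
\[
|q|\lesssim1/y_k,\qquad N^{-2}\Tr RR^*\lesssim\psi_k^2,\qquad N^{-2}\Tr|R|^3\lesssim\psi_k^2/y_k.
\]
By \eqref{quad}, the variables $\xi$, $\Delta$ and $y_k\zeta$ are $O(\psi_k)$ in every $L^p$, conditionally on $\cF_{k-1}$.

Subtract \eqref{shift} from \eqref{add}, and use the exact identity $S^{-1}=\gamma+\gamma^2\Delta+\gamma^2\Delta^2S^{-1}$. Bounding its last term with the inequality in \eqref{add}, we find
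\[
T_k-T_{k-1}=(\gamma\zeta+\gamma^2q\xi)+\gamma^2q\theta+O\Big(|\Delta\zeta|+\frac{|\Delta|^2+\psi_k^2}{y_k}\Big).
\]
Let $b=\gamma^2q/(N(1+|\theta|/v))$. Then $|b|\le|\gamma|^2\psi_k^2$ by \eqref{ward}, and
\[
\gamma^2q\theta=bN\theta(1+|\theta|/v)=bT_{k-1}+O(N\psi_k^4/v)=bT_{k-1}+O(\psi_k^2/y_k).
\]
Multiplying by $y_k$, we arrive at
\begin{equation}\label{rec}
U_k=\alpha_kU_{k-1}+Y_k+e_k,\qquad\alpha_k=(1+b)\frac{y_k}{y_{k-1}},\qquad Y_k=y_k(\gamma\zeta+\gamma^2q\xi).
\end{equation}
Here $\alpha_k$ is $\cF_{k-1}$-measurable, and $|\alpha_k|\le1$ by \eqref{ratio}. Also $\E_{k-1}Y_k=0$. In every conditional $L^p$ norm, $Y_k=O(\psi_k)$ and $e_k=O(\psi_k^2)$.

Let $J_k$ be the indicator of the event that $|U_j|\le N^{\delta/4}$ for all $j<k$, and let $u_k=\|J_kU_k\|_p$. Multiplying \eqref{rec} by $J_k$ and applying \eqref{smooth} gives
\[
u_k\le(u_{k-1}^2+C_p\psi_k^2)^{1/2}+C_p\psi_k^2.
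\]
By induction, $u_k\le(C_p\sum_j\psi_j^2)^{1/2}+C_p\sum_j\psi_j^2\lesssim\log N$.

If $J_n=0$, then $|J_jU_j|>N^{\delta/4}$ for some $j<n$. By Markov's inequality with large $p$, this has probability smaller than any power of $1/N$. Since $|U_n|\lesssim N$ always, the lemma follows.
\end{proof}

Taking $n=N$ proves \eqref{ll}. For admissible $(k,\omega)$, the lemma together with \eqref{add}, \eqref{ward} and \eqref{quad} gives
\begin{equation}\label{bounds}
\theta\prec\frac1{Ny_k}\lesssim N^{-\delta/2}\psi_k,\qquad N^{-2}\Tr RR^*\prec\psi_k^2,\qquad\xi,\Delta\prec\psi_k.
\end{equation}

\subsection{Two resolvents}
From now on $\omega=\omega(z)$ and $\omega'=\omega(z')$ with $z,z'\in\cD$, and a prime marks quantities attached to $\omega'$. In the lower half-plane all quantities are defined by complex conjugation, so $v$, $y_k$ and $\psi_k$ remain positive. Put $I_k=N^{-1}\sum_{i\le k}\gamma_i\gamma_i'$, so that $I_N=I(z,z')$. Since $N^{-1}\sum_{i\le k}|\gamma_i|^2=1-y_k/v$, we have
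\begin{equation}\label{Ik}
z_k-z_k'=(\omega-\omega')(1-I_k),\qquad1-|I_k|\ge\frac12\Big(\frac{y_k}v+\frac{y_k'}{v'}\Big)\gtrsim\frac1{N\psi_k\psi_k'}.
\end{equation}

\begin{lemma}\label{l:two}
For $1\le k\le N$ and $i<k$,
\[
1+\frac1N\Tr RR'=\frac1{1-I_k}+O_\prec\Big(\frac1{Ny_ky_k'}\Big),\qquad R_{ii}=\gamma_i+O_\prec(\psi_k).
\]
\end{lemma}

\begin{proof}
Let $\Theta(w)=N^{-1}\Tr(X_{k-1}-w)^{-1}-(\omega_k(w)-w)$, so that $\theta=\Theta(z_k)$. The resolvent identity and \eqref{Ik} give
\[
1+\frac1N\Tr RR'=\frac1{1-I_k}+\frac{\Theta(z_k)-\Theta(z_k')}{z_k-z_k'},
\]
with a derivative in the last term if $z=z'$. By symmetry, let $y_k\ge y_k'$ and $z\in\C^+$. If $|z_k-z_k'|\ge y_k/8$, the first claim follows from \eqref{bounds}.

Otherwise we use Cauchy's formula on the circle $|w-z_k|=y_k/4$. The Schwarz--Pick lemma for $\omega_k:\C^+\to\C^+$ shows that $|\omega_k(w)-\omega|\le\frac13\Im\omega$ on this circle. As $|a_i-\omega|\ge\Im\omega$, the pair $(k,\omega_k(w))$ is admissible. Hence $\Theta(w)\prec1/(Ny_k)$ by \eqref{bounds}, and the difference quotient is $O_\prec(1/(Ny_k^2))$.

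For the second claim, remove row and column $i$ from $X_{k-1}$. As in \eqref{add}, this changes $\Tr R$ by at most $1/y_k$, so the first two bounds in \eqref{bounds} remain valid. Schur's formula and \eqref{quad} then give $1/R_{ii}=1/\gamma_i-\Delta^{(i)}$ with $\Delta^{(i)}\prec\psi_k$. Iterate the identity $R_{ii}=\gamma_i+\gamma_i\Delta^{(i)}R_{ii}$ a large fixed number of times. The remainder is negligible, because $|R_{ii}|\lesssim N$ and $\psi_k\lesssim N^{-\delta/2}$.
\end{proof}

\subsection{The conditional covariance}
We define
\[
d_k(z)=-\gamma_k\xi_k.
\]
By \eqref{bounds} and \eqref{psi}, $\sum_k\E|d_k|^4\prec\sum_k\psi_k^4\prec N^{-\delta}$. Expanding the two quadratic forms and using $I_k-I_{k-1}=\gamma_k\gamma_k'/N$, we get
\begin{equation}\label{cov}
\E_{k-1}[d_kd_k']=(I_k-I_{k-1})\Big[W_2+\frac2{\beta N}\Tr RR'+\frac{K_4}N\sum_{i<k}R_{ii}R_{ii}'\Big].
\end{equation}
By Lemma~\ref{l:two}, $N^{-1}\sum_iR_{ii}R_{ii}'=I_k+O_\prec(N^{-\delta/2})$. Hence the last term in \eqref{cov} sums over $k$ to $K_4I^2/2+O_\prec(N^{-\delta/2})$.

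For the middle term, let $\rho_k=(I_k-I_{k-1})/(1-I_k)$. By \eqref{Ik}, $\rho_k=O(\psi_k\psi_k')$, and therefore
\[
\log(1-I_{k-1})-\log(1-I_k)=\log(1+\rho_k)=\rho_k+O\big((\psi_k\psi_k')^2\big).
\]
By \eqref{psi}, both this error and $1/(N^2y_ky_k')$ are $O(N^{-\delta}\psi_k\psi_k')$, and $\sum_k\psi_k\psi_k'\lesssim\log N$. So Lemma~\ref{l:two} gives
\begin{equation}\label{riem}
\sum_k(I_k-I_{k-1})\Big(1+\frac1N\Tr R_kR_k'\Big)=-\log(1-I(z,z'))+O_\prec(N^{-\delta}).
\end{equation}
Summing \eqref{cov} over $k$ now proves \eqref{qv}.

\subsection{The log-determinant}
It suffices to prove \eqref{rep} for $z\in\C^+$. Set
\[
\Lambda_k=\Tr\log(X_k-z_k)-\sum_{i\le k}\log(a_i-\omega)-\frac N2m_k^2.
\]
Then $\Lambda_0=0$ and $\Lambda_N=\cL(z)$. For the latter, note that $N^{-1}\sum_i\log(a_i-\omega(z))+m(z)^2/2$ and $\int\log(x-z)\,\dd\mu_{fc}(x)$ both have derivative $-m$, and that their difference vanishes at $\ii\infty$.

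The increment of $\Lambda_k$ has three parts.
\begin{itemize}
\item Adding the new row and column at $z_k$ changes $\Tr\log$ by $\log S$. The branch is correct, since both sides are continuous in $z_k\in\C^+$ and agree at $\ii\infty$. As $S$ and $a_k-\omega$ lie in the lower half-plane, $\log S-\log(a_k-\omega)=\log(1-\gamma\Delta)$.
\item Moving from $z_{k-1}$ to $z_k$ changes $\Tr\log(X_{k-1}-\,\cdot\,)$ by $-\Tr\log(1-\gamma R/N)$, which we expand to second order.
\item The last term of $\Lambda_k$ changes by $-\gamma m_k+\gamma^2/(2N)$.
\end{itemize}
Altogether,
\begin{equation}\label{inc}
\Lambda_k-\Lambda_{k-1}=\log(1-\gamma\Delta)+\gamma\theta+\frac{\gamma^2q}{2N}+O(N^{-3}\Tr|R|^3).
\end{equation}
Since $|1-\gamma\Delta|=|\gamma S|\gtrsim1/N$, we always have
\[
\log(1-\gamma\Delta)=-\gamma\Delta-\tfrac12\gamma^2\Delta^2+O(|\Delta|^3\log N).
\]
Recall that $\Delta=\xi+\theta$. The two terms $\pm\gamma\theta$ cancel, which is the purpose of the characteristic. By \eqref{bounds}, what remains is
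\[
\Lambda_k-\Lambda_{k-1}=d_k-\frac12d_k^2+\frac{\gamma_k^2q_k}{2N}+O_\prec(N^{-\delta/2}\psi_k^2).
\]
We sum over $k$. The errors add up to $O_\prec(N^{-\delta/2})$. By \eqref{smooth},
\[
\sum_k(d_k^2-\E_{k-1}d_k^2)\prec\Big(\sum_k\psi_k^4\Big)^{1/2}\prec N^{-\delta/2}.
\]
Hence \eqref{qv} and \eqref{riem}, with $z'=z$, show that the second and third terms sum to
\[
-\tfrac12\cC(z,z)-\tfrac12\log(1-I(z,z))+O_\prec(N^{-\delta/2}).
\]
This is \eqref{rep}, and the proof of Proposition~\ref{p:mart} is complete. \qed

\section{Proof of Theorem \ref{t:bulk} and Theorem \ref{t:edge}}\label{s:lim}

In both theorems \eqref{scale} and \eqref{near} hold, for suitable $c_0$ and $\tau$. So does \eqref{final}, which did not use the lower bound on $V(f)$. It remains to find the limits of $V(f)$ and $\mathfrak b(f)$. If the limiting variance is positive, we then apply Theorem~\ref{t:main}. If it is zero, \eqref{final} gives convergence to a constant in $L^2$.

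Let $\varepsilon=N^{-\tau}$, $z=E_0+\eta_0(s+\ii\varepsilon)$ and $z'=E_0+\eta_0(s'+\ii\varepsilon)$, with $s,s'\in\supp g$. By \eqref{Ik}, $\cC$ and $\cB$ are $O(\log N)$ on the support of $\ell$. So the terms with $f''$ contribute $O(\varepsilon\log N)$ to \eqref{Vl}, and
\begin{equation}\label{Gamma}
V(f)=\frac1{\pi^2}\iint g'(s)g'(s')\,\Gamma\,\dd s\,\dd s'+o(1),\qquad\mathfrak b(f)=\frac1\pi\int g'(s)\Im\cB(z)\,\dd s+o(1),
\end{equation}
where $\Gamma=\frac12\Re[\cC(z,\bar z')-\cC(z,z')]$.

Write $\simeq$ for equality up to a term independent of $s,s'$ and a uniform $o(1)$. Since $\int g'=0$, such terms do not affect \eqref{Gamma}. In both regimes $\omega(z)$ varies by $o(1)$, as we see below. The polynomial part of $\cC$ therefore drops out, and
\[
\Gamma\simeq\frac1\beta\log\Big|\frac{1-I(z,z')}{1-I(z,\bar z')}\Big|,\qquad\cB(z)\simeq\Big(\frac1\beta-\frac12\Big)\log(1-I(z,z)).
\]
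We evaluate these with the identity $1-I(z,z')=(z-z')/(\omega(z)-\omega(z'))$ from \eqref{Ik}.

\subsection{In the bulk}
Near $E_0$ we have $\Im\omega\gtrsim1$. Hence
\[
\Re(1-I(z,z))\ge\frac2N\sum_i(\Im\gamma_i)^2\gtrsim1,
\]
so $\dd\omega/\dd z=1/(1-I(z,z))$ is bounded, and $\omega$ varies by $O(\eta_0)$. Consequently $\cB\simeq0$, $\log|1-I(z,z')|\simeq0$ and $\log|\omega(z)-\omega(\bar z')|\simeq0$. This leaves
\[
\Gamma\simeq-\beta^{-1}\log|s-s'+2\ii\varepsilon|.
\]
Thus $\mathfrak b(f)\to0$, and $V(f)\to\cV(g)/\beta$ by dominated convergence and \eqref{V}. \qed

\subsection{At the edge}
Let $E_0=L_+$; the computation at $L_-$ is its mirror image. Put $w=\sqrt{s+\ii\varepsilon}$ and $w'=\sqrt{s'+\ii\varepsilon}$. By Lemma~\ref{l:fc}(2), $\omega(z)=\Psi(\sqrt{\eta_0}\,w)$ varies by $O(\sqrt{\eta_0})$, and
\[
1-I(z,z')=\frac{\sqrt{\eta_0}}{\Psi'(0)}\,(w+w')\big(1+O(\sqrt{\eta_0})\big).
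\]
The same holds with $\bar z',\bar w'$ in place of $z',w'$. Therefore
\[
\Gamma\simeq\frac1\beta\log\Big|\frac{w+w'}{w+\bar w'}\Big|,\qquad\Im\cB(z)\simeq\Big(\frac1\beta-\frac12\Big)\arg w.
\]
As $\varepsilon\to0$, $\arg w$ tends to $\pi/2$ for $s<0$ and to $0$ for $s>0$. This gives $\mathfrak b(f)\to(\frac2\beta-1)g(0)/4$.

For the variance, note that $|s-s'|\lesssim|w+\bar w'|\le|w+w'|\lesssim1$, so dominated convergence applies. The logarithm tends to $0$ almost everywhere where $s>0$ or $s'>0$. For $s=-t^2$ and $s'=-t'^2$ with $t,t'>0$, it tends to $\log((t+t')/|t-t'|)$. Since $g_+'$ is odd,
\[
V(f)\to\frac1{\beta\pi^2}\int_0^\infty\!\!\int_0^\infty g_+'(t)g_+'(t')\log\frac{t+t'}{|t-t'|}\,\dd t\,\dd t'=\frac{\cV(g_+)}{2\beta},
\]
by \eqref{V}. \qed

\section{Sample covariance matrices}\label{s:cov}

\subsection{Setup and result}
Let $x_1,\dots,x_M\in\R^N$, with $M/N\to\varrho\in(0,\infty)$. Assume that the variables $\sqrt Nx_{ij}$ are independent and centered, with variance one and bounded moments of each order. Assume also that their fourth cumulants $c_{ij}$ satisfy $N^{-1}\sum_jc_{ij}=K_4$ for all $i$.

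Let $\sigma_1,\dots,\sigma_M$ be deterministic, with empirical measure converging weakly to $\mu_\sigma$. Suppose that they lie in a compact interval $\cI\subset(0,\infty)$ on which $\varrho\int t^2(t-x)^{-2}\dd\mu_\sigma(t)>1$. This combines the one-cut condition of \cite[Section 8]{LSX} with the separation of the $\sigma_i$ from the critical points $\omega_\pm$. That separation is also used there; we take it as a hypothesis.

Put $X_k=\sum_{i\le k}\sigma_ix_ix_i^T$ and $X=X_M$. The $M\times M$ sample covariance matrix $(\sqrt{\sigma_i\sigma_j}\,x_i^Tx_j)$ has the same nonzero eigenvalues as $X$. Define $F_k$ as in \eqref{F}, with $F=F_M$ and
\[
\gamma_i(\omega)=\frac{\sigma_i\omega}{\sigma_i-\omega}=-\sigma_i+\frac{\sigma_i^2}{\sigma_i-\omega}.
\]
Again $F_k(\omega)=z$ has a unique solution $\omega_k(z)\in\C^+$, analytic in $z\in\C^+$. With $\omega=\omega_M$, the function $m=-1/\omega$ is the Stieltjes transform of the deformed Marchenko--Pastur law $\mu_{fc}$; see \cite{SC}.

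Up to an additive constant, $F$ is the function of Section~\ref{s:fc} with $\mu_A$ replaced by $N^{-1}\sum_i\sigma_i^2\delta_{\sigma_i}$. So Lemma~\ref{l:fc} holds with the same proof, except that $\mu_{fc}$ may also have an atom at $0=F(0)$.

\begin{theorem}
Theorems \ref{t:bulk} and \ref{t:edge} hold for this model with $\beta=1$, provided $\varrho\ne1$ in the case $E_0=L_-$.
\end{theorem}

\subsection{Proof}
We first check that $E_0\gtrsim1$. We have $L_+\ge\omega_+\gtrsim1$. To the left of $\cI$, the function $F$ is uniformly concave on bounded sets and has maximum $L_-$, while $F(0)=0$ and $F'(0)=1-M/N$. Hence $L_-\ge0$, and $L_-\gtrsim1$ if $\varrho\ne1$. We may therefore restrict $\cD$ to $|z|\ge c$. There $|\omega|\sim1$, because $F(0)=0$, and so $|\gamma_i|\sim1$. We add $|\omega|\sim1$ to the definition of admissibility, and go through Section~\ref{s:core} with $k\le M$.

\emph{One step.} Set $m_k=m=-1/\omega$ for all $k$, and $v=\Im m\sim\Im\omega$. Take $h=x_k$, omit $H_{kk}$, and put $q=N^{-1}\Tr R^2$. Since $\gamma_k^{-1}=-\sigma_k^{-1}-m$, the relations \eqref{ratio} and \eqref{psi} still hold, and
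\[
S:=-\sigma_k^{-1}-h^TRh=\gamma^{-1}-\Delta.
\]
The Sherman--Morrison formula gives $T_k-N\theta=h^TR^2h/S$, and $|\Im S|=y_k\|Rh\|^2$. Thus \eqref{ward}--\eqref{shift} hold with the summand $1$ omitted, and $T_0=0$. The proofs of Lemma~\ref{l:ll} and \eqref{bounds} use nothing else.

\emph{Two resolvents.} With $I_k=mm'N^{-1}\sum_{i\le k}\gamma_i\gamma_i'$, \eqref{Ik} holds with $|\Im\omega|,|\Im\omega'|$ in place of $v,v'$. We claim that
\begin{equation}\label{twocov}
\frac1N\Tr RR'=\frac{mm'}{1-I_k}+O_\prec\Big(\frac1{Ny_ky_k'}\Big),\qquad R_{jj}=m+O_\prec(\psi_k).
\end{equation}
The first estimate is proved as in Lemma~\ref{l:two}, using $m-m'=mm'(\omega-\omega')$ and $\Theta(w)=N^{-1}\Tr(X_{k-1}-w)^{-1}+1/\omega_k(w)$.

For the second, let $Y$ have rows $\sqrt{\sigma_i}x_i^T$, $i<k$, and let $Q=z_k(YY^T-z_k)^{-1}=YRY^T-1$. Removing the $i$-th term from $X_{k-1}$ gives $(\sigma_iQ_{ii})^{-1}=\gamma_i^{-1}+O_\prec(\psi_k)$. Hence $\sigma_iQ_{ii}=\gamma_i+O_\prec(\psi_k)$, by the iteration in Lemma~\ref{l:two}.

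Next let $u$ be the $j$-th column of $Y$, and define $Q^{(j)}$ like $Q$ with this column removed. Then $Q^{(j)}-Q$ has rank at most one and norm $O(1/y_k)$, and $\Tr QQ^*\le M+|z_k|^2\Tr RR^*\prec N^2\psi_k^2$. By Schur's formula and \eqref{quad},
\[
-1/R_{jj}=z_k+u^TQ^{(j)}u=z_k+\frac1N\sum_{i\le k}\gamma_i+O_\prec(\psi_k)=\omega+O_\prec(\psi_k).
\]
The same iteration completes the proof of \eqref{twocov}.

\emph{The covariance.} The bracket in \eqref{cov} is replaced by
\[
\frac1{mm'}\Big(\frac2N\Tr RR'+\frac1N\sum_jc_{kj}R_{jj}R_{jj}'\Big).
\]
By \eqref{twocov}, \eqref{riem} holds with $(mm'N)^{-1}\Tr RR'$ in place of $1+N^{-1}\Tr RR'$, and \eqref{qv} holds with $\cC=K_4I-2\log(1-I)$, where $I=I_M$.

\emph{The log-determinant.} Take
\[
\Lambda_k=\Tr\log(X_k-z_k)-N\log(-\omega)-\sum_{i\le k}\big(\log(1+\sigma_im)+m\gamma_i\big).
\]
Then $\Lambda_0=0$, and $\Lambda_M=\cL(z)$ by differentiation in $z$ as before. Adding the $k$-th term multiplies the determinant by $1+\sigma_kh^TRh=(1+\sigma_km)(1-\gamma\Delta)$, so \eqref{inc} is unchanged. Since $(\sigma_kS)^{-1}=\sigma_kh^T(X_k-z_k)^{-1}h-1$, we have $|S|^{-1}\lesssim1+N\|h\|^2$. The factor $\log N$ in the Taylor remainder thus becomes $\log N+\|h\|^2\prec1$. This proves \eqref{rep}, with $\cB$ given by \eqref{B}.

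Proposition~\ref{p:mart} therefore holds for this model. The derivation of \eqref{final} from \eqref{near} is unchanged, with $\Im m\lesssim\Im\omega$. So is Section~\ref{s:lim}, with $m\gamma_i$ in place of $\gamma_i$ in the bulk estimate. \qed

\end{document}
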